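\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm,a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\uU}{{\underline U}}
\newcommand{\uk}{{\underline k}}
\newcommand{\uc}{{\underline c}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}

\title[Linear stability of cnoidal waves by conjugation]{Linear asymptotic stability and modulation behavior of cnoidal waves by conjugation to a unitary group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
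We give a short proof of Rodrigues' theorems on bounded stability, asymptotic stability and slow modulation for the Korteweg--de Vries equation linearized about a cnoidal wave. An explicit change of unknown turns space-modulated norms into ordinary norms, and the linearized evolution into a unitary group commuting with a Lam\'e operator. No spectral theory of non normal operators is needed. We also prove the non-degeneracy condition that was originally assumed on numerical evidence, so the results hold for every cnoidal wave.
\end{abstract}

\maketitle

\section{Introduction}

The linearized dynamics near periodic waves of the Korteweg--de Vries equation, posed on the whole line, was described by Rodrigues \cite{R}. Its generator is not normal and has a Jordan block at the origin, and much of the work in \cite{R} deals with these two features. We show that a single change of unknown removes both.

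\subsection{Preliminary observations}

The proof in \cite{R} starts from the squared eigenfunctions of Bottman and Deconinck \cite{BD}. It shows that they form unconditional bases, and expands them both near the Jordan block and, to all orders, at high frequency. Audiard, Rodrigues and Sun \cite{ARS} keep this scheme but free the high-frequency analysis from integrability. Bukieda and de Rijk \cite{BdR} have recently proved nonlinear modulational stability with a conserved energy, whose coercivity they derive from the unconditional bases of \cite{R}. None of these results is used below.

\subsection{Bounded stability}

Fix a cnoidal wave, that is, a nonconstant solution $U(t,x)=\uU(\uk(x-\uc t))$ of
\[
U_t+UU_x+U_{xxx}=0
\]
with $\uU$ of fundamental period one. In the frame of the wave the linearized equation is $W_t=LW$, where
\[
LW=-\uk\,\big(\uk^2W_{xx}+(\uU-\uc)W\big)_x .
\]
Let $S(t)$ be its solution operator. The linear version \cite{R} of the space-modulated distance of \cite{JNRZ} is
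\[
N_X(W)=\inf\big\{\|V\|_X+\|\psi'\|_X\ :\ W=V+\uU'\psi\big\}.
\]
Function spaces are over $\R$, data are real, and constants may depend on the wave.

\begin{theorem}[Bounded linear stability]\label{th:bounded}
For each $s\in\R$ there is $C$ such that, whenever $N_{H^s}(W_0)<\infty$,
\[
N_{H^s}(S(t)W_0)\le C\,N_{H^s}(W_0),\qquad t\in\R .
\]
\end{theorem}

\subsection{Asymptotic stability}

Decay is obtained in \cite{R} under a condition (A) on spectral curves, or its weaker form (A$_0$), both checked there numerically. Condition (A) asks that second derivatives with respect to the Floquet exponent do not vanish away from the origin, and that third derivatives do not vanish at the origin. It always holds (Remark~\ref{r:A}), so we do not assume it.

\begin{theorem}[Asymptotic linear stability]\label{th:asymptotic}
For every cnoidal wave there is $C$ such that, whenever the right-hand sides are finite,
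\begin{align*}
N_{L^\infty}(S(t)W_0)&\le C\,|t|^{-1/3}\,N_{L^1}(W_0),&&t\ne0,\\
N_{L^\infty}(S(t)W_0)&\le C\,(1+|t|)^{-1/3}\,N_{L^1\cap H^1}(W_0),&&t\in\R.
\end{align*}
\end{theorem}

\subsection{Slow modulation behavior}

As in \cite{R}, let $\cU^{k,M,P}$ be the smooth family of wave profiles of period one through $\uU$, parametrized by the wavenumber $k$ and by
\begin{equation}\label{e:MP}
M=\int_0^1\cU,\qquad P=\int_0^1\tfrac12\,\cU^2 .
\end{equation}
Write $c(k,M,P)$ for the speed and $\mathrm d\cU=(\p_k\cU,\p_M\cU,\p_P\cU)$ for the differential at $\uU$. A function is \emph{low-frequency} if its Fourier transform is supported in $(-\pi,\pi)$. A phase $\psi$ is \emph{centered} if $\psi(+\infty)=-\psi(-\infty)$. Set
\[
\eps(t)=\min(|t|^{-1/2},|t|^{-1/3}).
\]

\begin{theorem}[Slow modulation behavior]\label{th:behavior}
For every cnoidal wave there is $C$ with the following property. Let $W_0=V_0+\uU'\psi_0$ with $V_0,\psi_0'\in L^1$. For each $t\neq0$ there are low-frequency functions $\psi,M,P$ such that
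\begin{align*}
\big\|S(t)W_0-\psi\,\uU'-\mathrm d\cU\cdot(\uk\psi',M,P)\big\|_{L^\infty}&\le C\,\eps(t)\,N_{L^1}(W_0),\\
\|(\uk\psi',M,P)\|_{L^\infty}&\le C\,|t|^{-1/3}N_{L^1}(W_0).
\end{align*}
Moreover $\psi'\in L^1$ and $\psi(\pm\infty)=\psi_0(\pm\infty)$. In particular $\psi$ is centered if $\psi_0$ is.
\end{theorem}

Centering $\psi_0$ is the normalization of \cite[Section~3.1]{R}. It amounts to subtracting a multiple of the stationary solution $\uU'$. The three statements above thus contain Theorems~1.1--1.3 of \cite{R}.

\subsection{Conjugated dynamics}

All three rest on the following fact.

\begin{theorem}[Conjugation]\label{th:conj}
There are a skew-adjoint third-order differential operator $B$ with periodic coefficients and a linear map $T:\cS'\to\cS'$ such that
\[
T\,S(t)=e^{tB}\,T
\]
and, for $X=L^1$, $L^\infty$ or $H^s$, $s\in\R$, and all $W\in\cS'$,
\begin{equation}\label{e:equiv}
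C_X^{-1}\|TW\|_X\le N_X(W)\le C_X\|TW\|_X .
\end{equation}
\end{theorem}

Here $B$ is the third-order operator in the Lax pair \cite{Lax} of the same wave, rescaled to half its period. To find it we factor the Hessian of the Hamiltonian using $\uU'$ and permute the factors. This gives a formally skew-adjoint operator, singular at the zeros of $\uU'$. By the duplication formula it is the Lax operator of $\wp(2x)$, and a Darboux transformation then moves its poles off the real line.

To our knowledge Theorem~\ref{th:conj} is new, but its ingredients are known. The duplication formula enters through the classical fact that the Schwarzian derivative of $\wp$ is $-6\wp(2\,\cdot)$; see for instance \cite[Section~6.1]{CCFZ}. Darboux transformations that translate $\wp$ are studied in \cite{FMRS}. Other links between $L$ and the Lam\'e operator, through symmetric squares and factorization over spectral curves, are developed in \cite{MRZ}. We estimate $e^{tB}$ by stationary phase in the Bloch expansion, as Cai \cite{Cai} and Cuccagna \cite{Cu} did for Schr\"odinger groups. Finally, Lemma~\ref{l:dispersion} is an explicit one-gap form of the monotonicity of group velocities in the Lax parameter, which appears in the work of Mikikits-Leitner and Teschl \cite[Section~5]{MT}.

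\subsection{Perspectives}

We do not revisit the comparisons of $(\psi,M,P)$ with averaged systems in \cite[Theorems~1.4--1.6]{R}, beyond verifying their hypothesis (A). Unlike the method of \cite{ARS}, ours depends on integrability.

\subsection{Structure of the paper}

Section~\ref{s:prep} constructs $B$ and computes its dispersion relation. Theorems~\ref{th:conj}, \ref{th:bounded} and~\ref{th:asymptotic} are proved in Section~\ref{s:stab}; the first two use only Subsections~\ref{s:conv} and~\ref{s:inter}. Theorem~\ref{th:behavior} is proved in Section~\ref{s:behavior}. The appendix contains the one oscillatory integral estimate we need.

\section{Spectral preparation}\label{s:prep}

\subsection{Conventions}\label{s:conv}

\emph{Periodic} means smooth and of period one. A periodic operator is a differential operator with real periodic coefficients. By the usual weighted energy estimates, a periodic operator $-\p^3+b_1\p+b_0$ and its transpose generate groups on the Schwartz space $\cS$, hence on $\cS'$, and solutions of the corresponding Cauchy problems are unique. This defines $S(t)$ on all our data. By uniqueness, a periodic operator that intertwines two such generators also intertwines their groups.

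Put $q=(\uc-\uU)/(12\uk^2)$ and rescale time by $\uk^3$. The profile equation and the generator become
\begin{equation}\label{e:L}
q'''=12qq',\qquad L=\p\,(12q-\p^2).
\end{equation}
Integrating twice and translating $x$, we get $q(x)=\wp(x+i\tau)$, where $\wp$ is the Weierstrass function of a lattice $\Z+2i\tau\Z$ with $\tau>0$.

We use the following standard facts on $\wp$, $\zeta$, $\sigma$ \cite[Chapter~XX]{WW}. Along the boundary of the rectangle with successive vertices $0$, $\frac12$, $\frac12+i\tau$, $i\tau$, the function $\wp$ decreases from $+\infty$ to $-\infty$. The zeros of $\wp'$ are the half-periods, and they are simple. The function $\wp''-6\wp^2$ is constant. Finally, $Z(u,\alpha)=\zeta(u+\alpha)-\zeta(u)-\zeta(\alpha)$ satisfies the addition formulas
\begin{equation}\label{e:add}
Z=\frac12\,\frac{\wp'(u)-\wp'(\alpha)}{\wp(u)-\wp(\alpha)},\qquad
\p_uZ=\wp(u)-\wp(u+\alpha),\qquad
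Z^2=\wp(u)+\wp(u+\alpha)+\wp(\alpha).
\end{equation}

\subsection{An intertwining identity}\label{s:inter}

For a function $f$ write $B_f=-\p^3+12f\p+6f'$. Given $x_0\in\R$, set
\[
Q(x)=q(2x+x_0),\qquad B=B_Q,\qquad \Lambda=-\p^2+8Q+\kappa,
\]
with a constant $\kappa$ such that $8Q+\kappa>0$. The operator $B$ is skew-adjoint, and \eqref{e:L} gives the stationary Lax equation
\begin{equation}\label{e:Lax}
[B,\Lambda]=-2\,(Q'''-48QQ')=0 .
\end{equation}

\begin{proposition}\label{p:A}
For a suitable $x_0$ there is a periodic operator $A=\p^2-a\p+b$ such that
\[
AL=BA,\qquad A\uU'=0,\qquad \mu:=\int_0^1a\ne0 .
\]
\end{proposition}

\begin{proof}
We compute with meromorphic coefficients. Define
\[
A=(\p-\beta)(\p-v),\qquad v=q''/q',\qquad \beta(x)=2Z(2x,x_0+i\tau),
\]
and let $Q_0(x)=\wp(2x)$. Clearly $A\uU'=0$.

\emph{First factor.} By \eqref{e:L}, $v'+v^2=12q$, so $L=-\p(\p+v)(\p-v)$. Taking $u=\alpha=x+i\tau$ in \eqref{e:add} gives $v^2=8q+4Q_0$, hence $v^2-2v'=12Q_0$. Therefore
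\[
-(\p-v)\,\p\,(\p+v)=-\p^3+(v^2-2v')\p+(vv'-v'')=B_{Q_0},
\]
and so $(\p-v)L=B_{Q_0}(\p-v)$.

\emph{Second factor.} Let $\Sigma=Q_0+Q$. By \eqref{e:add}, $\beta'=4(Q_0-Q)$ and $\beta^2-4\Sigma$ is constant. Expanding, and substituting $Q_0=\frac12\Sigma+\frac18\beta'$ and $Q=\frac12\Sigma-\frac18\beta'$, we find
\[
(\p-\beta)B_{Q_0}-B_Q(\p-\beta)
=3(2\Sigma'-\beta\beta')\,\p+\tfrac32(2\Sigma'-\beta\beta')'-\tfrac14(\beta'''-24\Sigma\beta').
\]
The first two terms vanish. So does the last, since $\beta'''=4(Q_0-Q)''=96(Q_0^2-Q^2)=24\Sigma\beta'$. Hence $AL=BA$.

\emph{Regularity.} We have $a=\beta+v$ and $b=av-12q$. On $\R$ the functions $v$ and $\beta$ are real, have periods $1$ and $\frac12$ respectively, and have poles only on $\frac12\Z$. Let $x_*\in\frac12\Z$. Since $q$ is even about $x_*$ and $\zeta(u)=1/u+O(u^3)$,
\[
v(x_*+h)=h^{-1}+O(h),\qquad \beta(x_*+h)=-h^{-1}+O(h).
\]
Thus $a(x_*+h)=O(h)$, and both $a$ and $b$ are smooth on $\R$.

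\emph{Choice of $x_0$.} Since $\p_{x_0}a=2q(x_0)-2q(2x+x_0)$, we have $d\mu/dx_0=2q(x_0)-2\int_0^1q$. This is not identically zero, so neither is $\mu$.
\end{proof}

We fix such an $x_0$ from now on.

\subsection{Kernel representation}

In the variable $y=2x+x_0$,
\[
\Lambda=4\big(-\p_y^2+2q(y)\big)+\kappa,\qquad B=-8\p_y^3+24q(y)\p_y+12q'(y).
\]
Let $m=\int_0^1q=-2\zeta(\frac12)$. Hermite's solutions of the Lam\'e equation are
\[
\Phi_\alpha(y)=e^{i\xi y}r(\alpha,y),\qquad
\xi=i\,(\zeta(\alpha)+m\alpha),\qquad
r(\alpha,y)=e^{m\alpha y}\,\frac{\sigma(y+i\tau+\alpha)}{\sigma(y+i\tau)} .
\]
The function $r$ is periodic in $y$ and entire in $\alpha$, and $r(\alpha,\cdot)\not\equiv0$ for every $\alpha$. As $\Phi_\alpha'/\Phi_\alpha=Z(y+i\tau,\alpha)$, formulas \eqref{e:add} give $\Phi_\alpha''=(2q+\wp(\alpha))\Phi_\alpha$, and then
\begin{equation}\label{e:eigen}
B\Phi_\alpha=8(q-\wp(\alpha))\Phi_\alpha'-4q'\Phi_\alpha=i\Omega\,\Phi_\alpha,\qquad\Omega=4i\wp'(\alpha).
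\end{equation}

Set $z=\wp(\alpha)-m$, so that $d\xi/d\alpha=-iz$. We have $\xi(\frac12)=0$ and, by Legendre's relation, $\xi(\frac12+i\tau)=\xi(i\tau)=\pi$. On the boundary of the rectangle, $z$ is real and vanishes once, inside the top side. It follows that $\operatorname{Im}\xi\ne0$ on the open horizontal sides, and that $\xi$ maps the vertical sides $[\frac12,\frac12+i\tau]$ and $(0,i\tau]$ diffeomorphically onto $[0,\pi]$ and $[\pi,\infty)$. These sides therefore parametrize the spectrum of $-\p_y^2+2q$, and $\Omega$ is real on them.

We use $\xi$ as a coordinate on the vertical sides. The three half-periods become the \emph{edges} $\xi=0^+,\pi^-,\pi^+$. Let
\[
p(\xi,y)=r(\alpha,y)/\|r(\alpha,\cdot)\|_{L^2(0,1)} .
\]
This is smooth in $\alpha$ on the two \emph{closed} vertical sides, including the point $\alpha=0$ where $\xi=\infty$. Moreover $|z|$ is bounded below there. Hence
\begin{equation}\label{e:BV}
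\sup_y\|p(\cdot,y)\|_*<\infty,\qquad\text{where}\quad \|F\|_*=\sup|F|+\sup|F'|+\int_0^\infty|F'|
\end{equation}
and derivatives are taken piecewise.

We now use the eigenfunction expansion of a self-adjoint Hill operator \cite[Section~XIII.16]{RS}. Choose for each energy in the spectrum one Bloch solution $\Phi=e^{i\xi y}p$ with $\int_0^1|p|^2=1$. Then every real $g\in L^1\cap L^2$ equals $\frac1\pi\operatorname{Re}\int\Phi\,(\int_\R\overline\Phi g)\,|d\xi|$, where the integral over the spectrum converges in $L^2$. With \eqref{e:eigen} and the unitarity of $e^{tB}$, this gives in $L^2$
\begin{equation}\label{e:kernel}
e^{tB}g(y)=\lim_{R\to\infty}\frac1\pi\operatorname{Re}\int_\R\int_0^R
e^{it\Omega(\xi)+i\xi(y-y')}\,p(\xi,y)\,\overline{p(\xi,y')}\,d\xi\ g(y')\,dy' .
\end{equation}

\subsection{Dispersion relation}

Let $\delta(\xi)=\min(\xi,|\xi-\pi|)$ be the distance to the edges.

\begin{lemma}\label{l:dispersion}
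With $\nu=\int_0^1(q-m)^2>0$,
\begin{equation}\label{e:convex}
\Omega''(\xi)=-6\,\frac{z^2+\nu}{z^3}\,\Omega(\xi).
\end{equation}
Consequently $|\Omega''|\ge c_0\,\delta$ on $(0,\pi)\cup(\pi,\infty)$, for some $c_0>0$.
\end{lemma}

\begin{proof}
Averaging $q''-6q^2$ shows that $\wp''-6\wp^2=-6(m^2+\nu)$. Thus $\wp''(\alpha)=6(z^2+2mz-\nu)$, and
\[
\Omega'(\xi)=-\frac{4\wp''(\alpha)}{z}=-24\Big(z+2m-\frac\nu z\Big),\qquad
\frac{dz}{d\xi}=\frac{\Omega}{4z}.
\]
This gives \eqref{e:convex}. Now $\Omega$ vanishes only at the edges, and there simply, so the same is true of $\Omega''$. As $\alpha=is\to0$ we have $\xi\sim1/s$, $z\sim-\xi^2$ and $\Omega\sim8\xi^3$, so $\Omega''\sim48\,\xi$. The lower bound follows.
\end{proof}

\section{Stability estimates}\label{s:stab}

\subsection{Reduction to the unitary group}

Both inequalities in \eqref{e:equiv} come from variation of constants.

\begin{lemma}\label{l:voc}
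Let $\cA=\p^2+\cdots$ be a periodic operator with independent null solutions $e^{\mu_1x}f_1$ and $e^{\mu_2x}f_2$, where $\mu_j\in\R$ and $f_j$ is periodic. Let $\cC$ be a periodic operator of order at most two. There are periodic $b_0,b_1,b_2$ such that $u,g\in\cS'$ satisfy $\cA u=\cC g$ if and only if
\[
u=b_0g+f_1w_1+f_2w_2\qquad\text{for some }w_j\in\cS'\text{ with }w_j'-\mu_jw_j=b_jg .
\]
\end{lemma}

\begin{proof}
Write $\cC g=\cA(b_0g)+(h_1g)'+h_0g$ with periodic coefficients, and put $\tilde u=u-b_0g$. The equation says that $(\tilde u,\tilde u'-h_1g)$ solves the first-order system associated with $\cA$, with a source equal to $g$ times a periodic vector. Take for $w_1,w_2$ its coordinates in the periodic frame $(f_j,f_j'+\mu_jf_j)$, $j=1,2$.
\end{proof}

If $\mu_j\ne0$, then $\p-\mu_j$ is invertible on $\cS'$ and its inverse is convolution with an integrable function. In that case $w_j$ is unique and $\|w_j\|_X\le C\|g\|_X$.

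\begin{proof}[Proof of Theorem~\ref{th:conj}]
The potential of $\Lambda$ is positive, so its monodromy matrix has trace larger than $2$. Lemma~\ref{l:voc} therefore applies to $\cA=-\Lambda$, with $\mu_1=-\mu_2\neq0$. Thus $\Lambda$ is invertible on $\cS'$, and
\begin{equation}\label{e:res}
\Lambda^{-1}\cC\text{ is bounded on }X\text{ for every periodic operator }\cC\text{ of order at most two.}
\end{equation}
Define
\[
T=\Lambda^{-1}A .
\]
Proposition~\ref{p:A} and \eqref{e:Lax} give $TL=BT$ and $TS(t)=e^{tB}T$. Since $A\uU'=0$,
\begin{equation}\label{e:Apsi}
A(\uU'\psi)=(2\uU''-a\uU')\,\psi'+\uU'\psi'' .
\end{equation}
So \eqref{e:res} yields $\|T(V+\uU'\psi)\|_X\le C(\|V\|_X+\|\psi'\|_X)$, which is the first inequality in \eqref{e:equiv}.

Conversely let $g=TW\in X$, so that $AW=\Lambda g$. One Floquet multiplier of $A$ is $1$, with solution $\uU'$. By Liouville's formula the other is $e^\mu\ne1$. Lemma~\ref{l:voc} gives
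\[
W=\uU'w_1+(b_0g+f_2w_2),\qquad w_1'=b_1g,\qquad w_2=(\p-\mu)^{-1}(b_2g).
\]
This decomposition proves the second inequality. It also shows that $\ker T=\R\,\uU'$.
\end{proof}

\begin{remark}\label{r:A}
For real $\theta\notin2\pi\Z$, the number $e^{i\theta}$ is not a multiplier of $A$. So $A$ is invertible on smooth functions with $f(x+1)=e^{i\theta}f(x)$, and $L$ has the same spectral curves as $B$, namely $\theta=\pm2\xi\mapsto\pm i\Omega(\xi)$. By \eqref{e:convex}, $\Omega''\ne0$ where $\Omega\ne0$, and $\Omega'''\neq0$ where $\Omega=0$. This is condition (A).
\end{remark}

\subsection{Bounded stability}

\begin{proof}[Proof of Theorem~\ref{th:bounded}]
By \eqref{e:res} and $\p^2\Lambda^{-1}=(8Q+\kappa)\Lambda^{-1}-1$, the operator $\Lambda$ is an isomorphism from $H^{s+2}$ onto $H^s$. The group $e^{tB}$ is unitary on $L^2$ and commutes with $\Lambda$. It is therefore bounded uniformly in $t$ on each $H^{2n}$, $n\in\Z$, and by interpolation on each $H^s$. Theorem~\ref{th:conj} concludes the proof.
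\end{proof}

\subsection{Asymptotic stability}

The next lemma follows from Lemma~\ref{l:dispersion} and van der Corput's lemma; see Appendix~\ref{s:osc}.

\begin{lemma}\label{l:osc}
Let $F$ be piecewise $C^1$ on $(0,\infty)$, with breaks at most at $\frac12$, $\pi-\frac12$, $\pi$, $\pi+\frac12$. Uniformly in $R>0$, $u\in\R$ and $t\ne0$,
\[
\Big|\int_0^Re^{it\Omega(\xi)+iu\xi}F(\xi)\,d\xi\Big|\le C\,|t|^{-1/3}\|F\|_* .
\]
If $F$ vanishes at the three edges, then $|t|^{-1/3}$ may be replaced by $\eps(t)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:asymptotic}]
By \eqref{e:BV}, \eqref{e:kernel} and Lemma~\ref{l:osc},
\[
\|e^{tB}g\|_{L^\infty}\le C|t|^{-1/3}\|g\|_{L^1}
\]
for $g\in L^1\cap L^2$, and by density for $g\in L^1$. Theorem~\ref{th:conj} turns this into the first estimate. The second follows from the first when $|t|\ge1$, and from Theorem~\ref{th:bounded} and $H^1\subset L^\infty$ when $|t|\le1$.
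\end{proof}

\section{Asymptotic behavior}\label{s:behavior}

We show that $e^{tB}g$ is at leading order a slowly varying element of the three-dimensional solution space of the ordinary differential equation $B\varphi=0$. Under $T$, this space corresponds to variations of the wave parameters.

\subsection{Variations of parameters}

Set
\[
Y_1=x\,\uU'+\uk\,\p_k\cU,\qquad Y_2=\p_M\cU,\qquad Y_3=\p_P\cU,\qquad\varphi_j=TY_j .
\]

\begin{lemma}\label{l:tangent}
The functions $\uU',\p_k\cU,\p_M\cU,\p_P\cU$ are linearly independent. The functions $\varphi_1,\varphi_2,\varphi_3$ are periodic and form a basis of the solutions of $B\varphi=0$.
\end{lemma}

\begin{proof}
Differentiate $k^2\cU'''+(\cU-c)\,\cU'=0$ with respect to the parameters. With $L$ as in \eqref{e:L} we obtain, modulo $\R\,\uU'$,
\[
L\,\p_M\cU\equiv L\,\p_P\cU\equiv0,\qquad L(\uk\,\p_k\cU)\equiv2\uU'''.
\]
By \eqref{e:MP}, integrating a linear relation between the four functions against $1$ and $\uU$ shows that the coefficients of $\p_M\cU$ and $\p_P\cU$ vanish. Moreover $\p_k\cU\notin\R\,\uU'$, since $L\uU'=0$ while $\uU'''=12q\,\uU'\notin\R\,\uU'$. This proves the first claim.

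Since $L(x\uU')=-2\uU'''$, each $LY_j$ lies in $\R\,\uU'=\ker T$. Hence $B\varphi_j=TLY_j=0$. The functions $\uU',Y_1,Y_2,Y_3$ are independent, by the first claim and because only $Y_1$ is unbounded. So the $\varphi_j$ are independent. They are periodic because the $AY_j$ are, by \eqref{e:Apsi}.
\end{proof}

\subsection{Contribution of the edges}

\begin{proposition}\label{p:edges}
For $g\in L^1$ and $t\ne0$ there are real functions $n_1,n_2,n_3$ of $x$, with Fourier support in $[-1,1]$, such that $\|n_j\|_{L^\infty}\le C|t|^{-1/3}\|g\|_{L^1}$ and
\[
\Big\|e^{tB}g-\sum_jn_j\varphi_j\Big\|_{L^\infty}+\sum_j\|(n_j',n_j'')\|_{L^\infty}\le C\,\eps(t)\,\|g\|_{L^1}.
\]
\end{proposition}

\begin{proof}
Let $I_1=(0,\frac12)$, $I_2=(\pi-\frac12,\pi)$ and $I_3=(\pi,\pi+\frac12)$. Let $\xi_j$ be the edge bounding $I_j$, and let $p_j(y)$ be the limit of $p(\xi,y)$ at that edge. Put
\[
\tilde n_j(y)=\frac1\pi\int_\R\int_{I_j}e^{it\Omega(\xi)+i(\xi-\xi_j)y-i\xi y'}\,\overline{p(\xi,y')}\,d\xi\ g(y')\,dy' .
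\]
As a function of $x$ it has Fourier support in $[-1,1]$. By Lemma~\ref{l:osc} it is $O(|t|^{-1/3}\|g\|_{L^1})$. Its derivatives are $O(\eps(t)\|g\|_{L^1})$, because their amplitudes contain a factor $\xi-\xi_j$.

The difference $e^{tB}g-\operatorname{Re}\sum_j\tilde n_j\,e^{i\xi_jy}p_j$ is given by \eqref{e:kernel} with $p(\xi,y)$ replaced by
\[
p(\xi,y)-\sum_j\mathbf 1_{I_j}(\xi)\,p_j(y).
\]
This vanishes at the edges. So the difference is $O(\eps(t)\|g\|_{L^1})$, first for $g\in L^1\cap L^2$ and then by density. Finally $B(e^{i\xi_jy}p_j)=0$ by \eqref{e:eigen}. It remains to expand these three functions in the real basis $\varphi_1,\varphi_2,\varphi_3$.
\end{proof}

\subsection{Slow modulation behavior}

To obtain a centered low-frequency phase we define it as a local average of the solution. By Lemma~\ref{l:tangent} there is a real periodic $\rho$ with
\[
\int_0^1\rho\,\uU'=1,\qquad\int_0^1\rho\,\p_k\cU=\int_0^1\rho\,\p_M\cU=\int_0^1\rho\,\p_P\cU=0 .
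\]
Take a real even $\chi\in C_c^\infty(-\pi,\pi)$ equal to $1$ on $[-2,2]$, and set
\[
\Pi W=\chi(-i\p)(\rho W)=h*(\rho W),\qquad h\in\cS .
\]
If $f$ is periodic and $n$ has Fourier support in $[-1,1]$, expanding $\rho f$ in Fourier series gives
\begin{equation}\label{e:average}
\Pi(nf)=n\int_0^1\rho f .
\end{equation}

\begin{lemma}\label{l:phase}
Let $X=L^1$ or $L^\infty$, let $V,\phi'\in X$ and let $t\in\R$. Then $\psi=\Pi S(t)(V+\uU'\phi)$ satisfies
\[
\|\psi-\phi\|_X+\|\psi'\|_X\le C_t\,(\|V\|_X+\|\phi'\|_X).
\]
\end{lemma}

\begin{proof}
The kernel of $\Pi S(t)$ is $K(x,\cdot)=S(t)^*[\rho\,h(x-\cdot)]$. It is smooth in $x$ with values in $\cS$, and $K(x+1,x'+1)=K(x,x')$. Hence $|K|+|\p_xK|\le C_t(1+|x-x'|)^{-3}$. Since $\Pi S(t)\uU'=1$,
\[
\begin{pmatrix}\psi-\phi\\ \psi'\end{pmatrix}(x)=\int_\R\begin{pmatrix}K\\ \p_xK\end{pmatrix}(x,x')\,\Big[V(x')+\uU'(x')\big(\phi(x')-\phi(x)\big)\Big]\,dx' .
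\]
We conclude with $\|\phi(\cdot+u)-\phi\|_X\le|u|\,\|\phi'\|_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:behavior}]
Write $E=\eps(t)N_{L^1}(W_0)$. All $O(E)$ terms below are measured in $L^\infty$. Apply Proposition~\ref{p:edges} to $g=TW_0$, choose a primitive $\phi$ of $n_1$, and set
\[
W_*=\phi\,\uU'+\mathrm d\cU\cdot(\uk n_1,n_2,n_3).
\]
By \eqref{e:Apsi}, the identity $AY_j=\Lambda\varphi_j$, and the bounds on $n_j'$ and $n_j''$,
\[
AW_*=\sum_jn_j\,AY_j+O(E)=\Lambda\Big(\sum_jn_j\varphi_j\Big)+O(E).
\]
As $\Lambda^{-1}$ is bounded on $L^\infty$, it follows that
\[
T\big(S(t)W_0-W_*\big)=e^{tB}g-\sum_jn_j\varphi_j+O(E)=O(E).
\]
Theorem~\ref{th:conj} then gives
\[
S(t)W_0=W_*+\tilde V+\uU'\tilde\phi,\qquad\tilde V,\ \tilde\phi'=O(E).
\]

Define the low-frequency functions
\[
\psi=\Pi S(t)W_0,\qquad M=n_2,\qquad P=n_3 .
\]
By \eqref{e:average}, $\Pi W_*=\phi$. Lemma~\ref{l:phase}, applied at time $0$ with $X=L^\infty$ to $\tilde V+\uU'\tilde\phi$, thus yields
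\[
\psi=\phi+\tilde\phi+O(E),\qquad\psi'=n_1+O(E).
\]
Both estimates of the theorem follow. Finally, Lemma~\ref{l:phase} at time $t$ with $X=L^1$ shows that $\psi-\psi_0\in W^{1,1}$. So $\psi'\in L^1$ and $\psi(\pm\infty)=\psi_0(\pm\infty)$.
\end{proof}

\appendix

\section{Proof of the oscillatory integral estimate}\label{s:osc}

We use van der Corput's lemma \cite[Chapter~VIII, Section~1.2]{Stein}. If $\Theta$ is real and smooth on a bounded interval $I$, with $|\Theta''|\ge\lambda>0$, then
\[
\Big|\int_Ie^{i\Theta}F\Big|\le C\lambda^{-1/2}\Big(\sup_I|F|+\int_I|F'|\Big),
\]
where $C$ is an absolute constant.

\begin{proof}[Proof of Lemma~\ref{l:osc}]
Normalize $\|F\|_*=1$ and let $\eta>0$. The set $\{\delta\le\eta\}$ has measure at most $3\eta$. Its complement in $(0,R)$ splits into a bounded number of intervals on which $F$ is $C^1$ and, by Lemma~\ref{l:dispersion}, $|t\Omega''|\ge c_0|t|\eta$. The integral is therefore $O(\eta+(|t|\eta)^{-1/2})$. Take $\eta=|t|^{-1/3}$.

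Suppose now that $F$ vanishes at the edges. The set $\{\delta>\frac12\}$ contributes $O(|t|^{-1/2})$. For $n\ge1$, the set $\{2^{-n-1}<\delta<2^{-n}\}$ consists of three intervals, on which $\sup|F|+\int|F'|\le2^{1-n}$. Together these sets contribute at most
\[
C\sum_{n\ge1}2^{-n}\,(2^{-n}|t|)^{-1/2}\le C|t|^{-1/2}.\qedhere
\]
\end{proof}

\end{document}
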